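\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\h}{\mathcal{H}^1}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

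\begin{document}

\title[Sharp bounds on all energy levels of trapped anyons]{Sharp bounds on all energy levels of trapped anyons and a H\"ormander estimate for higher Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ ideal anyons in a harmonic trap, with or without a homogeneous magnetic field. We prove, for every $N$, that no eigenvalue departs from its bosonic or fermionic value faster than the explicitly known linear levels do. This gives two-sided bounds with sharp constants on the entire spectrum. The main tool is an extension of H\"ormander's $L^2$-estimate from holomorphic to polyanalytic functions, valid for all plurisubharmonic perturbations of the Gaussian weight in any dimension.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}
\label{sec-intro}

\subsection{Motivation}
Identical particles in the plane may obey statistics which lie between those of bosons and fermions \cite{lm,wil}. A system of $N\geq 2$ such particles, called anyons, in a harmonic trap and a homogeneous magnetic field $B$ is described by the operator
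\begin{equation} \label{ham}
H(\alpha)=\sum_{j=1}^N\Big[\Big(-i\nabla_j+\alpha A_j-\frac B2\, z_j^\perp\Big)^2+\omega^2|z_j|^2\Big],\qquad A_j=\sum_{k\neq j}\frac{(z_j-z_k)^\perp}{|z_j-z_k|^2},
\end{equation}
acting on symmetric functions of $z=(z_1,\dots,z_N)\in\C^N\cong\R^{2N}$. Here $\alpha\in\R$ is the statistics parameter and $\perp$ denotes the rotation by $\pi/2$. We put
\begin{equation} \label{constants}
\Omega=\sqrt{\omega^2+B^2/4},\quad \omega_\pm=2\Omega\pm B,\quad M=\frac{N(N-1)}2,\quad \Delta(z)=\prod_{j<k}(z_j-z_k).
\end{equation}
The operator $H(\alpha)$ commutes with the angular momentum $L=-i\sum_j z_j^\perp\cdot\nabla_j$, whose eigenvalues we denote by $\ell\in\Z$.

If $\alpha=m$ is an integer, then multiplication by $(\Delta/|\Delta|)^m$ removes the potentials $A_j$. One obtains free bosons for even $m$ and free fermions for odd $m$. The eigenvalues in the sector $L=\ell$ are
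\begin{equation} \label{free}
2\Omega N+\sum_{j=1}^N(\omega_-\,p_j+\omega_+\,q_j),\qquad (p_j,q_j)\in\N_0^2,\qquad \sum_{j=1}^N(p_j-q_j)=\ell+mM.
\end{equation}
The $N$ pairs $(p_j,q_j)$ are unordered, and they must be distinct if $m$ is odd.

For $\alpha\notin\Z$ and $N\geq3$ only a part of the spectrum is known in closed form \cite{wu,chou,dlst}. The basic examples are the eigenfunctions
\begin{equation} \label{linear}
|\Delta(z)|^\alpha\, F(z)\, e^{-\Omega|z|^2/2},\qquad \alpha\geq0,
\end{equation}
where $F$ is a symmetric holomorphic polynomial, homogeneous of degree $\ell$. Their energy is
\begin{equation} \label{E-lin}
\E(\alpha,\ell)=2\Omega N+\omega_-(\ell+\alpha M).
\end{equation}
The explicit levels are affine in $\alpha$, with slope $M\omega_-$ or $-M\omega_+$, and are called linear. The remaining, nonlinear, levels have been studied numerically for small $N$ \cite{svz,mlbb} and semiclassically \cite{ls-semi,rr}. We refer to \cite{ouv,lu-rev} for reviews.

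These studies suggest that the linear levels are the steepest ones, so that the whole spectrum is enclosed by straight lines issuing from the bosonic and fermionic eigenvalues. One special case of this picture is a standing hypothesis of the theory of anyons in strong magnetic fields. Dasni\`eres de Veigy and Ouvry \cite{do} assume that for $0\leq\alpha\leq1$ a gap of the order of the cyclotron energy separates the states \eqref{linear} from all the others, for any $N$. See also the discussion in \cite[Sec.~2]{ouv}. The evidence given there is perturbative, numerical and semiclassical.

The purpose of this paper is to prove the enclosure for all levels, all particle numbers and all values of $\omega$ and $B$.

\subsection{Assumptions and main results}
We assume that
\begin{equation} \label{ass}
N\geq2,\qquad \omega\geq0,\qquad B\in\R,\qquad \Omega>0 .
\end{equation}
Let $X=\{z\in\C^N:\Delta(z)\neq0\}$. As usual for ideal anyons, $H(\alpha)$ is the Friedrichs extension of \eqref{ham} from the symmetric functions in $C_0^\infty(X)$. Its spectrum in each sector $L=\ell$ is discrete, and we list the eigenvalues with multiplicity as
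$$
E_1(\alpha,\ell)\leq E_2(\alpha,\ell)\leq\dots
$$

\begin{theorem}[\bf Anyons] \label{thm-main}
Assume \eqref{ass}. Let $m\in\Z$ and $\alpha\in\R\setminus\{m\}$. Then
\begin{equation} \label{main}
-M\omega_+\ \leq\ \frac{E_k(\alpha,\ell)-E_k(m,\ell)}{\alpha-m}\ \leq\ M\omega_-
\end{equation}
for all $k\geq1$ and all $\ell\in\Z$. In particular, if $B=0$, then
\begin{equation} \label{main-B0}
|E_k(\alpha,\ell)-E_k(m,\ell)|\ \leq\ \omega\, N(N-1)\,|\alpha-m| .
\end{equation}
\end{theorem}

The numbers $E_k(m,\ell)$ are given by \eqref{free}, so these bounds are explicit. Taking $m=0$ and $m=1$, we see that on $0\leq\alpha\leq1$ each level stays in a parallelogram, two of whose vertices are its bosonic and its fermionic value.

Theorem \ref{thm-main} is deduced in Section \ref{sec-proofs} from Propositions \ref{prop-lower} and \ref{prop-upper}. The lower bounds rest on an inequality which makes no reference to anyons. Given a weight $\phi$, let
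$$
\A_n(\phi)=\big\{F\in L^2(\C^N,e^{-\phi}):\ \db^\mu F=0\ \text{ for all } |\mu|=n+1\big\},
$$
the derivatives being taken in the sense of distributions. This is the space of square integrable polyanalytic functions $\sum_{|\mu|\leq n}\bar z^\mu F_\mu(z)$ with entire $F_\mu$.

\begin{theorem}[\bf H\"ormander estimate for higher Landau levels] \label{thm-dbar}
Let $\psi\not\equiv-\infty$ be plurisubharmonic on $\C^N$, $N\geq1$, and let $\phi=|z|^2+\psi$. Then for every $n\in\N_0$,
\begin{equation} \label{dbar}
\inf_{F\in\A_n(\phi)}\int_{\C^N}|f-F|^2\,e^{-\phi}\ \leq\ \frac1{n+1}\,\sum_{j=1}^N\int_{\C^N}|\db_jf|^2\,e^{-\phi}
\end{equation}
whenever $f$ and all $\db_jf$ belong to $L^2(\C^N,e^{-\phi})$.
\end{theorem}

We state two consequences of Theorem \ref{thm-main}. Let $\pi_N(\ell)$ be the number of partitions of $\ell$ into at most $N$ parts, with $\pi_N(0)=1$ and $\pi_N(\ell)=0$ for $\ell<0$. This is the number of linearly independent states \eqref{linear} in the sector $L=\ell$.

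\begin{corollary}[\bf Low lying levels] \label{cor-low}
Assume \eqref{ass} and let $0\leq\alpha\leq1$.
\begin{enumerate}
\item {\bf Gap}. We have $E_k(\alpha,\ell)=\E(\alpha,\ell)$ for $k\leq\pi_N(\ell)$, and
\begin{equation} \label{gap}
E_k(\alpha,\ell)\ \geq\ \E(\alpha,\ell)+4\Omega\,\max\big\{1,\lceil-\ell/N\rceil\big\}\qquad\text{for } k>\pi_N(\ell).
\end{equation}
Equality holds if $\ell\geq-1$ and $k=\pi_N(\ell)+1$. In particular, if $\omega=0$ and $B>0$, then the gap above the ground state energy $NB$ is exactly $2B$.

\medskip

\item {\bf Ground state}. Suppose that $\delta:=\omega_+-(N-1)\,\omega_-\geq0$. Then $|\Delta|^\alpha e^{-\Omega|z|^2/2}$ is a ground state of $H(\alpha)$, and $E_k(\alpha,\ell)\geq\E(\alpha,0)+\delta$ for all $\ell$ and all $k>\pi_N(\ell)$.
\end{enumerate}
\end{corollary}

For $\omega,\beta>0$ we compare the partition function with the contribution of the states \eqref{linear} by setting
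$$
Q(\alpha)=\frac{\tr e^{-\beta H(\alpha)}}{\sum_{\ell\geq0}\pi_N(\ell)\,e^{-\beta\E(\alpha,\ell)}}\, .
$$

\begin{corollary}[\bf Partition function] \label{cor-trace}
Assume \eqref{ass}, and let $\omega,\beta>0$ and $0\leq\alpha\leq1$. Then
\begin{equation} \label{trace}
1\ \leq\ Q(0)\ \leq\ Q(\alpha)\ \leq\ Q(1)\ \leq\ \exp\Big(N\,\frac{e^{\beta(N-1)\omega_-}}{e^{\beta\omega_+}-1}\Big).
\end{equation}
\end{corollary}

Both corollaries are proved in Section \ref{sec-proofs}.

\subsection{Discussion}

\begin{remark}[\bf Sharpness]
For every $N$ the states \eqref{linear} give equality on the right side of \eqref{main} when $\alpha,m\geq0$. Their mirror images, see \eqref{mirror}, give equality on the left side when $\alpha,m\leq0$. The constant in \eqref{dbar} is attained for $\psi=0$ and $f=\bar z_1^{\,n+1}$. The condition $\delta\geq0$ in Corollary \ref{cor-low} is necessary at $\alpha=1$, by \eqref{free}.
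\end{remark}

\begin{remark}[\bf Condition $0\leq\alpha\leq1$]
Corollary \ref{cor-low} does not extend to $1<\alpha<2$. Already for $N=2$ the sector $\ell=-2$ then contains the eigenvalue $\E(\alpha,-2)+4\Omega(2-\alpha)$. Theorem \ref{thm-main} itself holds for all real $\alpha$.
\end{remark}

\begin{remark}[\bf Limitations]
In \eqref{main} one of the two parameters is an integer. We do not know whether the same inequality holds between two non-integer values. Moreover, for $B=0$ and large $N$, the bound \eqref{main-B0} determines the leading order of the ground state energy only when $\alpha$ is within $o(N^{-1/2})$ of an odd integer. It does not replace the Lieb-Thirring type bounds of \cite{lso,lse} at fixed $\alpha$.
\end{remark}

\subsection{Related results}
The closest earlier estimate for trapped anyons is the bound of Chitra and Sen \cite{cs}, see also \cite{lu}. For $B=0$ it reads
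$$
E_1(\alpha,\ell)\geq2\omega\,(N+|\ell+\alpha M|).
$$
It is a consequence of \eqref{main} and \eqref{free}, and it does not distinguish between the levels of a given sector. Lower bounds on the ground state energy with the correct growth in $N$ are due to Lundholm and Solovej \cite{lso} and to Lundholm and Seiringer \cite{lse}. Continuity in $\alpha$ of the energy of the homogeneous gas was recently proved by Ataei, Fournais and Solovej \cite{afs}. We are not aware of previous bounds with sharp constants on the excited nonlinear levels for general $N$.

The case $n=0$ of Theorem \ref{thm-dbar} is H\"ormander's estimate \cite{ho}. It has been combined with multiplication by $\Delta$ by Chafa\"\i\ \cite{cha}, Rosenzweig \cite{ro} and Boursier and Lebl\'e \cite{bl}, in order to prove Poincar\'e inequalities for planar Coulomb gases. We use the same substitution. The gap of size $4\Omega$ in Corollary \ref{cor-low} needs only this case, whereas Theorem \ref{thm-main} and Corollary \ref{cor-trace} need all $n$. Iterating H\"ormander's estimate, as Haimi and Hedenmalm \cite{hh} do in one variable, bounds the left side of \eqref{dbar} by derivatives of order $n+1$. The variational principle, however, requires a bound by first derivatives.

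Theorem \ref{thm-dbar} has a counterpart over the reals. Milman \cite{mi} compared all eigenvalues of a strongly log-concave measure with those of the Gaussian, by means of Caffarelli's contraction theorem \cite{ca}. See \cite{cfm} for an earlier second order inequality and \cite{kp} for a related heat flow argument. These results require convexity of $\psi$, and therefore do not apply to $\psi=\log|\Delta|$.

\subsection{Notation}
We write $\partial_j=\partial/\partial z_j$ and $\db_j=\partial/\partial\bar z_j$. Integrals are over $\C^N$ with respect to Lebesgue measure unless indicated otherwise. The Levi form of $\phi$ is the Hermitian matrix $(\db_i\partial_j\phi)$.

A tensor field of order $r$ is a family of functions $u=(u_I)$ indexed by $I\in\{1,\dots,N\}^r$. For a given weight $\phi$ we set $\langle u,v\rangle=\sum_I\int u_I\overline{v_I}\,e^{-\phi}$ and denote the corresponding norm by $\|\cdot\|$. We define
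\begin{equation} \label{D-def}
(Du)_{jI}=\db_ju_I,\qquad (D^*w)_I=\sum_{j=1}^N(-\partial_j+\partial_j\phi)\,w_{jI},
\end{equation}
so that $D^*$ is the formal adjoint of $D$. A subscript $0$, as in $D_0^*$ or $\|\cdot\|_0$, refers to the Gaussian weight $\phi=|z|^2$. Finally, $S$ is the symmetrization over all indices of a tensor, $S'$ is the symmetrization over all indices except the first, and $\sigma$ exchanges the first two indices.

\subsection{Strategy of the proof}
A ground state representation reduces $H(\alpha)$, in each sector, to the form $\|Dg\|^2$ with the weight
$$
\phi=|z|^2+(m-\alpha)\log|\Delta|^2 .
$$
The second term is plurisubharmonic for $\alpha\leq m$ and plurisuperharmonic for $\alpha\geq m$. We show that it raises all eigenvalues in the first case and lowers them in the second.

In the second case polynomials are suitable trial functions, see Section \ref{sec-upper}. In the first case we apply $D$ repeatedly and gain one unit of energy at each step from the Levi form. In one complex variable this is the classical commutation method \cite{de}.

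In several variables there is an obstruction. If the argument is run on all tensor fields, then the $n$-th level is counted with all tensors of order $n$ instead of the symmetric ones, and the comparison with \eqref{free} is lost. We must therefore restrict $D$ to those symmetric tensor fields whose derivative is again symmetric. The adjoint of the restriction is $PD^*$, with a non-local projection $P$ which might destroy the gain. The key step, Lemma \ref{lem-key}, shows that it does not. It relies on the algebraic inequality of Appendix \ref{app-tensor}.

\section{\bf Preliminaries}
\label{sec-prelim}

Let $m,\ell\in\Z$. We say that a function $g$ on $\C^N$ is of type $(m,\ell)$ if
\begin{equation} \label{type}
g(z_{\tau(1)},\dots,z_{\tau(N)})=(\sgn\tau)^m\,g(z),\qquad g(e^{i\theta}z)=e^{i(\ell+mM)\theta}\,g(z)
\end{equation}
for all permutations $\tau$ and all $\theta\in\R$. Let $\mathscr D(m,\ell)$ be the space of all such functions in $C_0^\infty(X)$. For $s\in\R$ we put
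$$
\RR_s[g]=\frac{\int|Dg|^2\,|\Delta|^{2s}e^{-|z|^2}}{\int|g|^2\,|\Delta|^{2s}e^{-|z|^2}}\, .
$$
Multiplication by $\Delta^m$ maps $\mathscr D(0,\ell)$ bijectively onto $\mathscr D(m,\ell)$ and commutes with $D$. Hence the numbers
\begin{equation} \label{minmax}
\lambda_k(\alpha,\ell)=\inf_{\substack{W\subset\mathscr D(m,\ell)\\ \dim W=k}}\ \max_{0\neq g\in W}\ \RR_{\alpha-m}[g]
\end{equation}
do not depend on $m$. The next lemma is the factorization of Aharonov and Casher \cite{ac}. For anyons it is well known, see \cite[Sec.~2]{ouv}.

\begin{lemma} \label{lem-gsr}
The $k$-th min-max value of $H(\alpha)$ in the sector $L=\ell$ is
\begin{equation} \label{gsr}
E_k(\alpha,\ell)=\E(\alpha,\ell)+4\Omega\,\lambda_k(\alpha,\ell).
\end{equation}
\end{lemma}

\begin{proof}
Averaging over rotations shows that $\mathscr D(0,\ell)$ is a form core in this sector. Let $U=\alpha\log|\Delta|-\Omega|z|^2/2$ and
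$$
\Pi_j=-i\nabla_j+(\nabla_jU)^\perp=-i\nabla_j+\alpha A_j-\Omega z_j^\perp .
$$
Since $\sum_jz_j^\perp\cdot A_j=M$, expanding the squares gives
$$
H(\alpha)=\sum_j\Pi_j^2+\omega_-(L+\alpha M)\qquad\text{on } C_0^\infty(X).
$$
On $X$ the two components of $\Pi_j$ satisfy
$$
i\,[\Pi_{j,1},\Pi_{j,2}]=\nabla_j^2U=-2\Omega,\qquad \Pi_{j,1}+i\Pi_{j,2}=-2i\,e^U\,\db_j\,e^{-U}.
$$
Therefore, for $\Psi=e^Uf$ with $f\in\mathscr D(0,\ell)$,
$$
\int\overline\Psi\,H(\alpha)\Psi=4\int|Df|^2e^{2U}+\E(\alpha,\ell)\int|f|^2e^{2U}.
$$
It remains to rescale $z\mapsto z/\sqrt\Omega$ and to use \eqref{minmax} with $m=0$.
\end{proof}

Let $\PP_n(m,\ell)$ be the space of polynomials in $z$ and $\bar z$ which are of type $(m,\ell)$ and have degree at most $n$ in $\bar z$. Symmetrized, respectively antisymmetrized, monomials $\prod_jz_j^{p_j}\bar z_j^{\,q_j}$ form a basis of it. Thus its dimension is the number of configurations in \eqref{free} with $\sum_jq_j\leq n$. This number is finite and tends to infinity with $n$. We set
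\begin{equation} \label{nk}
n_k(m,\ell)=\min\big\{n\in\N_0:\ \dim\PP_n(m,\ell)\geq k\big\}.
\end{equation}

We will also need the basic identity of the $L^2$-theory of $\db$, see \cite{ho}. If $\phi$ is smooth and $w$ is a smooth compactly supported tensor field of order at least one, then
\begin{equation} \label{bochner}
\|D^*w\|^2=\langle Dw,\sigma Dw\rangle+\sum_{i,j,I}\int(\db_i\partial_j\phi)\,w_{jI}\,\overline{w_{iI}}\ e^{-\phi}.
\end{equation}
It follows from $[\db_i,-\partial_j+\partial_j\phi]=\db_i\partial_j\phi$ and two integrations by parts.

\section{\bf Lower bound on $\lambda_k(\alpha,\ell)$}
\label{sec-lower}

In this section we prove Theorem \ref{thm-dbar} and derive from it Proposition \ref{prop-lower}. Until the end of the proof of Proposition \ref{prop-ladder} we assume that
\begin{equation} \label{nice}
\phi=|z|^2+\psi,\qquad \psi\in C_0^\infty(\C^N;\R),\qquad (\db_i\partial_j\phi)\geq\kappa>0 .
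\end{equation}
The norms $\|\cdot\|$ and $\|\cdot\|_0$ are then equivalent, and we write $L^2$ for the common space of functions or tensor fields.

We first recall the structure of the Gaussian space. Let $b_j=-\partial_j+\bar z_j$, so that $[\db_i,b_j]=\delta_{ij}$. The polynomials $b^\mu z^\nu$ form an orthogonal basis with respect to $\langle\cdot,\cdot\rangle_0$. Let $\K_n$, the $n$-th Landau level, be the closed span of those with $|\mu|=n$, and put $\K_{-1}=\{0\}$. We use the same symbol for tensor fields with components in $\K_n$. The maps $\db_j:\K_n\to\K_{n-1}$ and $b_j:\K_{n-1}\to\K_n$ are bounded and mutually adjoint, and $\sum_jb_j\db_j=n$ on $\K_n$. If $u^{(n)}$ denotes the component of $u$ in $\K_n$, then
$$
\h:=\{u\in L^2:Du\in L^2\}=\Big\{u\in L^2:\sum_nn\,\|u^{(n)}\|_0^2<\infty\Big\}.
$$
The space $C_0^\infty$ is dense in $\h$, and the $b_j$ are bounded from $\h$ to $L^2$. Since $D^*-D_0^*$ is bounded on $L^2$, both \eqref{bochner} and the identity $\langle Du,w\rangle=\langle u,D^*w\rangle$ extend to $\h$.

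For $r\geq0$ let $\Sy_r$ be the space of symmetric tensor fields of order $r$ in $L^2$, and let
$$
\CC_r=\{u\in\Sy_r:\ \text{the distribution } Du \text{ is a symmetric tensor}\}.
$$
This is a closed subspace, and $\CC_0=L^2$. The condition on $Du$ reads
\begin{equation} \label{closed}
\db_iu_{jJ}=\db_ju_{iJ}\qquad\text{for all } i,j,J .
\end{equation}
By density, the weak form of \eqref{closed} may be tested against elements of $\K_{n-1}$. Hence $u\in\CC_r$ implies $u^{(n)}\in\CC_r$ for all $n$.

If $u\in\CC_r\cap\h$, then $D^2u$ is invariant under $\sigma$ and under $S'$, so it is symmetric. Thus $D$ restricts to a closed, densely defined operator
$$
T_r:\ \CC_r\to\CC_{r+1}\qquad\text{with domain }\ \CC_r\cap\h\quad\text{and kernel }\ \CC_r\cap\K_0 .
$$
Let $P$ be the projection of $\Sy_r$ onto $\CC_r$ which is orthogonal with respect to $\langle\cdot,\cdot\rangle$. The adjoint $T_r^*$ is taken with respect to the same scalar product.

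\begin{lemma} \label{lem-domain}
Assume \eqref{nice} and let $r\geq0$.
\begin{enumerate}
\item If $v\in\CC_{r+1}\cap\K_n$, then $D_0^*v\in\CC_r\cap\K_{n+1}$ and $DD_0^*v=(n+1)v$.
\item The domain of $T_r^*$ is $\CC_{r+1}\cap\h$, and $T_r^*v=PD^*v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $D_0^*v\in\Sy_r\cap\K_{n+1}$. By \eqref{closed},
$$
(DD_0^*v)_{iI}=v_{iI}+\sum_jb_j\db_iv_{jI}=v_{iI}+\sum_jb_j\db_jv_{iI}=(n+1)\,v_{iI}.
$$
This tensor is symmetric, so $D_0^*v\in\CC_r$.

(2) In $\CC_r\oplus\CC_{r+1}$ consider the operators
$$
G_0(u,v)=(D_0^*v,\,Du),\qquad G(u,v)=(PD^*v,\,Du),
$$
both defined for $u,v\in\h$. By (1), $G_0$ preserves the subspaces $(\CC_r\cap\K_n)\oplus(\CC_{r+1}\cap\K_{n-1})$. With respect to $\langle\cdot,\cdot\rangle_0$ it acts on the $n$-th one as $\sqrt n$ times a symmetric isometry. Hence $G_0$ is self-adjoint for $\langle\cdot,\cdot\rangle_0$.

Since $PD_0^*v=D_0^*v$, the difference $G-G_0$ is bounded. Therefore $G\pm it$ is surjective for large $t>0$. As $G$ is symmetric for $\langle\cdot,\cdot\rangle$, it is self-adjoint for this scalar product. Now if $v$ belongs to the domain of $T_r^*$, then $(0,v)$ belongs to the domain of $G^*=G$, so $v\in\h$. The converse inclusion and the formula for $T_r^*$ follow by integration by parts.
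\end{proof}

The next lemma shows that the projection $P$ does not destroy the positivity in \eqref{bochner}.

\begin{lemma} \label{lem-key}
Assume \eqref{nice}. Then for all $r\geq0$ and all $v\in\CC_{r+1}\cap\h$,
\begin{equation} \label{key}
\|T_r^*v\|^2\ \geq\ \|Dv\|^2+\kappa\,\|v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $C=(1-S)D$. We regard it as a differential operator from symmetric tensor fields of order $r$ to tensor fields of order $r+1$ which are symmetric in the last $r$ indices. Its formal adjoint is $C^*=D^*(1-S)$, so that $C^*C=D^*C$. Its distributional kernel in $\Sy_r$ is $\CC_r$. We claim that
\begin{equation} \label{dense}
\{D^*C\eta:\ \eta\in\Sy_r\cap C_0^\infty\}\quad\text{is a dense subspace of }\ \Sy_r\ominus\CC_r .
\end{equation}
This space is orthogonal to $\CC_r$ by the definition of $\CC_r$. Conversely, let $u\in\Sy_r$ be orthogonal to it. Theorem \ref{thm-chernoff}, applied to the square of $\left(\begin{smallmatrix}0&C^*\\ C&0\end{smallmatrix}\right)$, shows that $C^*C$ is essentially self-adjoint on $\Sy_r\cap C_0^\infty$. So there are $u_j\in\Sy_r\cap C_0^\infty$ with $u_j\to u$ and $C^*Cu_j\to0$. Then $\|Cu_j\|^2=\langle C^*Cu_j,u_j\rangle\to0$, whence $Cu=0$ and $u\in\CC_r$. This proves \eqref{dense}.

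From \eqref{dense} and Lemma \ref{lem-domain} we obtain
\begin{equation} \label{inf}
\|T_r^*v\|=\|PD^*v\|=\inf\big\{\|D^*(v+C\eta)\|:\ \eta\in\Sy_r\cap C_0^\infty\big\}.
\end{equation}
Fix $\eta$ and put $h=C\eta$. Since $Sv=v$ and $Sh=0$, we have $\|v+h\|\geq\|v\|$. Next, $Dv$ is symmetric, while
$$
Dh=(1-S')D^2\eta .
$$
Hence $\langle Dv,\sigma Dh\rangle=\langle Dv,Dh\rangle=0$. Moreover $\sigma D^2\eta=D^2\eta$, so Lemma \ref{lem-tensor}, applied pointwise, gives $\langle Dh,\sigma Dh\rangle\geq0$. Identity \eqref{bochner} with $w=v+h$ now yields
$$
\|D^*(v+h)\|^2\ \geq\ \|Dv\|^2+\langle Dh,\sigma Dh\rangle+\kappa\|v+h\|^2\ \geq\ \|Dv\|^2+\kappa\|v\|^2 .
$$
Together with \eqref{inf} this proves \eqref{key}.
\end{proof}

We introduce the closed subspaces
$$
\CC_r^{\,0}=\{0\},\qquad \CC_r^{\,n}=\CC_r\cap(\K_0+\dots+\K_{n-1}),\quad n\geq1 .
$$

\begin{proposition} \label{prop-ladder}
Assume \eqref{nice}. Then for all $n,r\geq0$ and all $u\in\CC_r\cap\h$,
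\begin{equation} \label{ladder}
\kappa\,n\,\dist(u,\CC_r^{\,n})^2\ \leq\ \|Du\|^2,
\end{equation}
where the distance refers to $\|\cdot\|$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, for all $r$ simultaneously. The case $n=0$ is trivial. Assume that \eqref{ladder} holds for some $n$. Let $u\in\CC_r\cap\h$ and let $g$ be the component of $u$ orthogonal to $\CC_r^{\,n+1}$.

By \eqref{key} the range of $T_r^*$ is closed, so it equals the orthogonal complement of $\ker T_r$ in $\CC_r$. Since $\ker T_r\subset\CC_r^{\,n+1}$, there is $v\in\CC_{r+1}\cap\h$ with $g=T_r^*v$.

By Lemma \ref{lem-domain}\,(1), every $w\in\CC_{r+1}^{\,n}$ is of the form $w=T_rw'$ with $w'\in\CC_r^{\,n+1}$. Thus $\langle v,w\rangle=\langle g,w'\rangle=0$, which means that $\dist(v,\CC_{r+1}^{\,n})=\|v\|$. Lemma \ref{lem-key} and the induction hypothesis give
$$
\|g\|^2\ \geq\ \|Dv\|^2+\kappa\|v\|^2\ \geq\ \kappa\,(n+1)\,\|v\|^2 .
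$$
Consequently
$$
\|g\|^2=\langle u,g\rangle=\langle Du,v\rangle\ \leq\ \frac{\|Du\|\,\|g\|}{\sqrt{\kappa(n+1)}}\, ,
$$
which is \eqref{ladder} for $n+1$.
\end{proof}

We now remove assumption \eqref{nice}.

\begin{proof}[\bf Proof of Theorem \ref{thm-dbar}]
Since $\psi$ is locally bounded from above, $L^2(e^{-\phi})$ embeds continuously into $L^2_{\rm loc}$. In particular, $\A_n(\phi)$ is closed. Both sides of \eqref{dbar} are continuous in the graph norm of $D$. After multiplication by a cut-off we may therefore assume that $f$ has compact support.

By convolution we find smooth plurisubharmonic functions $\psi_j$ which decrease pointwise to $\psi$. Lemma \ref{lem-psh} provides $\widetilde\psi_j\in C_0^\infty$ which equal $\psi_j$ on $\{|z|\leq j\}$ and for which \eqref{nice} holds with $\kappa=1-1/j$. Let $j\geq2$ be so large that $f$ is supported in $\{|z|\leq j\}$. We apply Proposition \ref{prop-ladder} with the weight $|z|^2+\widetilde\psi_j$, with $r=0$ and with $n+1$ in place of $n$. It gives $F_j\in\K_0+\dots+\K_n$ such that, for all $i\leq j$,
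$$
\int_{|z|\leq i}|f-F_j|^2e^{-|z|^2-\psi_i}\ \leq\int_{|z|\leq j}|f-F_j|^2e^{-|z|^2-\psi_j}\ \leq\ \frac{j}{(j-1)(n+1)}\int|Df|^2e^{-\phi}.
$$
Here we used $\psi_i\geq\psi_j\geq\psi$. A subsequence of $(F_j)$ thus converges weakly in $L^2_{\rm loc}$ to some $F$, and $D^{n+1}F=0$ because $D^{n+1}F_j=0$. We let first $j\to\infty$, using weak lower semicontinuity, and then $i\to\infty$, using monotone convergence. This gives
$$
\int|f-F|^2e^{-\phi}\ \leq\ \frac1{n+1}\int|Df|^2e^{-\phi}.
$$
In particular $F\in\A_n(\phi)$, and \eqref{dbar} follows.
\end{proof}

\begin{proposition} \label{prop-lower}
Let $m\in\Z$ and $\alpha\leq m$. Then $\lambda_k(\alpha,\ell)\geq n_k(m,\ell)$ for all $k$ and $\ell$.
\end{proposition}

\begin{proof}
We may assume that $n_k(m,\ell)=n+1$ with $n\geq0$, so that $\dim\PP_n(m,\ell)<k$. The function $\psi=(m-\alpha)\log|\Delta|^2$, understood as zero if $\alpha=m$, is plurisubharmonic. Put $\phi=|z|^2+\psi$ and let $\Lambda$ be the orthogonal projection of $L^2(e^{-\phi})$ onto $\A_n(\phi)$.

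Permutations and the rotations $z\mapsto e^{i\theta}z$ act unitarily on $L^2(e^{-\phi})$ and preserve $\A_n(\phi)$. Hence they commute with $\Lambda$. So if $g\in\mathscr D(m,\ell)$, then $\Lambda g=\sum_{|\mu|\leq n}\bar z^\mu F_\mu$ is of type $(m,\ell)$. The second condition in \eqref{type} forces each entire function $F_\mu$ to be homogeneous of degree $\ell+mM+|\mu|$, and hence to be a polynomial. Thus
$$
\Lambda\,\mathscr D(m,\ell)\subset\PP_n(m,\ell).
$$
It follows that every $k$-dimensional subspace of $\mathscr D(m,\ell)$ contains some $g\neq0$ with $\Lambda g=0$. For this $g$, Theorem \ref{thm-dbar} says that $\RR_{\alpha-m}[g]\geq n+1$. In view of \eqref{minmax} the proof is complete.
\end{proof}

Since $n_k(m,\ell)\to\infty$ as $k\to\infty$, Proposition \ref{prop-lower} and Lemma \ref{lem-gsr} also confirm that the spectrum in each sector is discrete.

\section{\bf Upper bound on $\lambda_k(\alpha,\ell)$}
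\label{sec-upper}

For $\alpha\geq m$ the Levi form is bounded from above by one, and \eqref{bochner} leads to an inequality of Bernstein type.

\begin{lemma} \label{lem-bernstein}
Let $s\geq0$ and let $g\neq0$ be a polynomial in $z$ and $\bar z$ of degree at most $n$ in $\bar z$. Then $\RR_s[g]\leq n$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and $\phi=|z|^2-s\log(|\Delta|^2+\eps)$. This weight is smooth, and its Levi form is at most one because $\log(|\Delta|^2+\eps)$ is plurisubharmonic. The derivatives of $\phi$ grow at most polynomially and $e^{-\phi}$ has Gaussian decay. Hence \eqref{bochner} holds for polynomial tensor fields.

Put $a_r=\|D^rg\|^2$. All the tensors $D^rg$ are symmetric, so \eqref{bochner} gives $\|D^*D^{r+1}g\|^2\leq a_{r+2}+a_{r+1}$. Since $a_{r+1}=\langle D^rg,D^*D^{r+1}g\rangle$, the Cauchy-Schwarz inequality implies
\begin{equation} \label{rec}
a_{r+1}^2\ \leq\ a_r\,(a_{r+2}+a_{r+1}).
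\end{equation}
We claim that $a_{r+1}\leq(n-r)\,a_r$ for $0\leq r\leq n$. For $r=n$ this holds because $a_{n+1}=0$. If it holds for $r+1$, then \eqref{rec} gives $a_{r+1}^2\leq(n-r)\,a_r\,a_{r+1}$, which proves it for $r$. Thus $a_1\leq n\,a_0$, and we let $\eps\to0$ using dominated convergence.
\end{proof}

\begin{proposition} \label{prop-upper}
Let $m\in\Z$ and $\alpha\geq m$. Then $\lambda_k(\alpha,\ell)\leq n_k(m,\ell)$ for all $k$ and $\ell$.
\end{proposition}

\begin{proof}
Let $s=\alpha-m$ and $n=n_k(m,\ell)$. The space $\PP_n(m,\ell)$ has dimension at least $k$, and $\RR_s\leq n$ on it by Lemma \ref{lem-bernstein}. It thus suffices to approximate each $g\in\PP_n(m,\ell)$ by elements of $\mathscr D(m,\ell)$ in the graph norm of $D$ with the weight $|\Delta|^{2s}e^{-|z|^2}$.

A radial cut-off reduces this to a smooth compactly supported $g$ of type $(m,\ell)$. Choose smooth functions $0\leq\theta_\eps\leq1$ which vanish on $[0,\eps^2]$, equal one on $[\eps,\infty)$ and satisfy $|\theta_\eps'(t)|\leq2/(t|\log\eps|)$. Let $\chi_\eps=\prod_{i<j}\theta_\eps(|z_i-z_j|)$. Then $\chi_\eps g\in\mathscr D(m,\ell)$ and $\chi_\eps\to1$ almost everywhere. Moreover, $\int_K|\nabla\chi_\eps|^2=\mathcal O(1/|\log\eps|)$ for every compact set $K$. Since $s\geq0$, the weight is bounded, and so $\chi_\eps g\to g$ in the graph norm.
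\end{proof}

\section{\bf Comparison with bosons and fermions}
\label{sec-proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
Propositions \ref{prop-lower} and \ref{prop-upper} show first that $\lambda_k(m,\ell)=n_k(m,\ell)$, in agreement with \eqref{free}, and then that
\begin{equation} \label{mono}
\frac{\lambda_k(\alpha,\ell)-\lambda_k(m,\ell)}{\alpha-m}\ \leq\ 0\qquad\text{for all }\alpha\neq m .
\end{equation}
By \eqref{gsr} and \eqref{E-lin} this is the right inequality in \eqref{main}.

Complex conjugation reverses the signs of $\alpha$, $B$ and $\ell$. Displaying the dependence on $B$, we therefore have
\begin{equation} \label{mirror}
E_k(\alpha,\ell;B)=E_k(-\alpha,-\ell;-B).
\end{equation}
Replacing $B$ by $-B$ interchanges $\omega_+$ and $\omega_-$. So the right inequality in \eqref{main} for $(-\alpha,-m,-\ell,-B)$ is the left inequality for $(\alpha,m,\ell,B)$. Finally, $\omega_\pm=2\omega$ when $B=0$, which gives \eqref{main-B0}.
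\end{proof}

For $0\leq\alpha\leq1$, inequality \eqref{mono} with $m=0$ and $m=1$ reads
\begin{equation} \label{sandwich}
n_k(1,\ell)\ \leq\ \lambda_k(\alpha,\ell)\ \leq\ n_k(0,\ell).
\end{equation}

\begin{proof}[\bf Proof of Corollary \ref{cor-low}]
Antisymmetric holomorphic polynomials are the products of $\Delta$ with symmetric ones. Hence $\dim\PP_0(1,\ell)=\dim\PP_0(0,\ell)=\pi_N(\ell)$. By \eqref{sandwich}, $\lambda_k(\alpha,\ell)=0$ for $k\leq\pi_N(\ell)$.

Let $k>\pi_N(\ell)$ and $n=n_k(1,\ell)$, so that $n\geq1$. There are distinct pairs $(p_j,q_j)$ with $\sum_jq_j=n$ and $\sum_jp_j=\ell+M+n$. Let $t$ be the number of indices with $q_j\geq1$, so that $t\leq n$. The other $N-t$ pairs have distinct first entries, whence
$$
\ell+M+n\ \geq\ \binom{N-t}2\ \geq\ M-t(N-1)\ \geq\ M-n(N-1).
$$
Thus $\ell\geq-nN$, and \eqref{gap} follows from \eqref{sandwich} and \eqref{gsr}.

If $\ell\geq-1$, then $(\sum_j\bar z_j)(\sum_jz_j)^{\ell+1}$ lies in $\PP_1(0,\ell)\setminus\PP_0(0,\ell)$. Hence $n_k(0,\ell)=1$ for $k=\pi_N(\ell)+1$, and \eqref{sandwich} gives equality in \eqref{gap}. If $\omega=0$ and $B>0$, then $\E(\alpha,\ell)=NB$ for all $\ell$ and $4\Omega=2B$. This proves (1).

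For (2), let again $k>\pi_N(\ell)$ and $n=n_k(1,\ell)$. Using $4\Omega=\omega_++\omega_-$ and $\ell\geq-nN$, we get
$$
E_k(\alpha,\ell)-\E(\alpha,0)\ \geq\ \omega_-\,\ell+(\omega_++\omega_-)\,n\ \geq\ n\,\delta\ \geq\ \delta .
$$
The remaining eigenvalues are $\E(\alpha,\ell)$ with $\ell\geq0$. The smallest of them is $\E(\alpha,0)$, and it belongs to the state \eqref{linear} with $F=1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-trace}]
Let $x=e^{-\beta\omega_-}$ and $y=e^{-\beta\omega_+}$. Both lie in $(0,1)$, since $\omega>0$. By \eqref{gsr} and the generating function of $\pi_N$,
$$
Q(\alpha)=\prod_{j=1}^N(1-x^j)\ \sum_{\ell\in\Z}\ \sum_{k\geq1}x^\ell\,(xy)^{\lambda_k(\alpha,\ell)} .
$$
The terms with $k\leq\pi_N(\ell)$ contribute exactly one. Together with \eqref{sandwich} this gives $1\leq Q(0)\leq Q(\alpha)\leq Q(1)$.

To estimate $Q(1)$, let $e_t=x^{t(t-1)/2}\prod_{j=1}^t(1-x^j)^{-1}$, which is the sum of $x^{p_1+\dots+p_t}$ over all $0\leq p_1<\dots<p_t$. Let $Y_t$ be the sum of $\prod x^py^q$ over all sets of $t$ pairs $(p,q)$ with $p\geq0$ and $q\geq1$. Then \eqref{free} gives $Q(1)=\sum_{t=0}^NY_t\,e_{N-t}/e_N$. For $1\leq t\leq N$,
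$$
\frac{e_{t-1}}{e_t}=x^{1-t}(1-x^t)\ \leq\ N(1-x)\,x^{1-N}=:\zeta .
$$
Therefore
$$
Q(1)\ \leq\ \sum_{t\geq0}\zeta^tY_t=\prod_{p\geq0,\ q\geq1}(1+\zeta x^py^q)\ \leq\ \exp\Big(\frac{\zeta\,y}{(1-x)(1-y)}\Big),
$$
which is the last inequality in \eqref{trace}.
\end{proof}

\appendix

\section{\bf Positivity of a quadratic form on tensors}
\label{app-tensor}

Here $(\cdot,\cdot)$ and $|\cdot|$ denote the Euclidean scalar product and norm on tensors. Permutations of the indices are unitary, and $S$ and $S'$ are orthogonal projections with $SS'=S'S=S$.

\begin{lemma} \label{lem-tensor}
Let $r\geq0$ and let $Z$ be a tensor of order $r+2$ with $\sigma Z=Z$. Then $R=(1-S')Z$ satisfies $(R,\sigma R)\geq0$.
\end{lemma}

\begin{proof}
Replacing $Z$ by $Z-SZ$ changes neither $R$ nor the hypothesis, so we may assume that $SZ=0$. Let $Y=S'Z$. Then $SY=0$, and $Y$ is invariant under all permutations which fix the first index.

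Let $\tau_{ij}$ exchange the indices in positions $i$ and $j$. Splitting the symmetric group into cosets gives $(r+2)SY=Y+\sum_{j=2}^{r+2}\tau_{1j}Y$. Since $\tau_{1j}=\tau_{2j}\,\sigma\,\tau_{2j}$ for $j\geq3$, we have $(Y,\tau_{1j}Y)=(Y,\sigma Y)$ for all $j\geq2$. Hence
$$
(Y,\sigma Y)=-\frac{|Y|^2}{r+1}\, .
$$
Moreover $(Z,\sigma Y)=(Z,Y)=|Y|^2$. Expanding, we find
$$
(R,\sigma R)=|Z|^2-2|Y|^2-\frac{|Y|^2}{r+1},\qquad |Z-Y-\sigma Y|^2=|Z|^2-2|Y|^2-\frac{2|Y|^2}{r+1}\, .
$$
Thus $(R,\sigma R)=|Z-Y-\sigma Y|^2+|Y|^2/(r+1)\geq0$.
\end{proof}

\section{\bf Truncation of plurisubharmonic weights}

\begin{lemma} \label{lem-psh}
Let $\psi$ be smooth and plurisubharmonic on $\C^N$, and let $\rho,\eps>0$. Then there is $\widetilde\psi\in C_0^\infty(\C^N;\R)$ which equals $\psi$ on $\{|z|\leq\rho\}$ and whose Levi form is bounded from below by $-\eps$.
\end{lemma}

\begin{proof}
The function $u=K\log\frac{1+|z|^2}{1+4\rho^2}$ is smooth and plurisubharmonic for $K>0$. We fix $K$ so large that $u<\psi-1$ for $|z|\leq\rho$ and $u>\psi+1$ for $3\rho\leq|z|\leq4\rho$.

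Let $\vartheta$ be smooth and convex on $\R$ with $\vartheta(t)=|t|$ for $|t|\geq1$. Then $\Gamma(a,b)=\frac12(a+b+\vartheta(a-b))$ is convex, is non-decreasing in each variable, and equals $\max\{a,b\}$ if $|a-b|\geq1$. Set $\psi_1=\Gamma(\psi,u)$ for $|z|<4\rho$ and $\psi_1=u$ for $|z|>3\rho$. This defines a smooth plurisubharmonic function which equals $\psi$ for $|z|\leq\rho$.

Finally, let $\chi\in C_0^\infty(\{|z|<2\})$ be real and equal to one for $|z|\leq1$, and put $\widetilde\psi(z)=\chi(z/t)\,\psi_1(z)$ with $t>4\rho$. On $\{t\leq|z|\leq2t\}$ the second derivatives of $\widetilde\psi$ are $\mathcal O(t^{-2}\log t)$, and elsewhere its Levi form is non-negative. It suffices to take $t$ large.
\end{proof}

\section{\bf Essential self-adjointness}

In Lemma \ref{lem-key} we used the following special case of a theorem of Chernoff \cite[Thm.~2.2]{che}. No ellipticity is required.

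\begin{theorem}[\bf Chernoff] \label{thm-chernoff}
Let $\phi\in C^\infty(\R^d;\R)$, and let $G$ be a first order differential operator on $\R^d$ with smooth matrix coefficients and constant leading coefficients. Suppose that $G$ is symmetric on $C_0^\infty(\R^d;\C^\nu)$ in the space $L^2(\R^d,e^{-\phi};\C^\nu)$. Then every power of $G$ is essentially self-adjoint on $C_0^\infty(\R^d;\C^\nu)$.
\end{theorem}

\end{document}
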